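\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the limit theorems for minimum divergence estimators under L-moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broniatowski and Decurninge estimate the parameter of a model defined by L-moment conditions by minimizing a divergence between quantile measures. This paper gives a short, self-contained proof of their consistency and asymptotic normality theorems, under weaker hypotheses. One test function bounds the divergence from both sides, and Pythagoras' identity then yields the expansion of the estimator. No duality theorem, preliminary rate of convergence or first order condition is needed. The original statement requires one correction: the estimator and the Lagrange multiplier are in general asymptotically correlated, as the exponential distribution shows.
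\end{abstract}

\tableofcontents

\section{Motivation and notation}

Let $F$ be a distribution function on $\R$ with finite mean and with quantile function $F^{-1}$. Its L-moments \cite{Hos} are the numbers
\[
\lambda_r=\int_0^1F^{-1}(u)K_r'(u)\,du,
\]
where $K_r$ is the primitive, vanishing at $0$, of the shifted Legendre polynomial of degree $r-1$. For $r\ge2$ one also has $K_r(1)=0$. Since
$F^{-1}(u)=\int_\R(\one_{x\ge0}-\one_{u\le F(x)})\,dx$, Fubini's theorem gives
\begin{equation}\label{lmom}
\lambda_r=-\int_\R K_r(F(x))\,dx,\qquad r\ge2.
\end{equation}
A semiparametric model is obtained by prescribing finitely many of these numbers as functions of a parameter $\theta$.

\begin{example}\label{ex}
The distributions with $\lambda_2=\theta/2$ and $\lambda_3=\theta/6$ for some $\theta>0$ form a model which contains all shifted exponential laws. The relevant polynomials are $K_2(u)=-u(1-u)$ and $K_3(u)=-u(1-u)(2u-1)$.
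\end{example}

Broniatowski and Decurninge \cite{BD} introduced minimum divergence estimators for such models, and Al Mohamad \cite{AM} carried the method over to mixtures. The main results of \cite{BD} are the consistency of the estimator (Theorem 7.1) and its joint asymptotic normality with the Lagrange multiplier (Theorem 7.2). All references to \cite{BD} are to the arXiv version of 2014.

Their proof, the only one we know of, adapts that of Newey and Smith \cite{NS}. It starts from a duality theorem for integral functionals and from Stigler's limit theorem for L-statistics \cite{Sti}. It then establishes two rates of convergence, expands the first order conditions and inverts a block matrix.

All these steps can be dispensed with. We use the solution of the $\chi^2$ problem twice, as a competitor in the infimum and as the slope in Young's inequality. The two resulting bounds, displayed in (\ref{sandwich}), agree up to a \emph{relative} error which tends to zero. Because the error is relative, no rate is needed: comparing the criterion at two points gives the expansion of the estimator, along almost every sample sequence.

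The ingredients have earlier sources. The $\chi^2$ solution is used in \cite[Appendix A.5]{BD} for an upper bound with an unspecified constant. Comparison with the minimizer of a linearized norm is the device of Pakes and Pollard \cite{PP}. The concavity argument which locates the multiplier is that of Hjort and Pollard \cite[Lemma 2]{HP}. The linearization of the sample L-moments is classical; see Serfling \cite[Chapter 8]{Ser} and Chen and Shao \cite[Section 3.3]{CS}. We write out each argument and assume no result from these works.

Section \ref{sec:est} defines the estimator and describes its criterion. Section \ref{sec:asym} states the two theorems. Section \ref{sec:exp} returns to Example \ref{ex} and shows that the covariance printed in \cite{BD} must be corrected. The proofs are collected in the Appendix.

Throughout, $|\cdot|$ is the Euclidean norm, and integrals without limits are Lebesgue integrals over $\R$. We write $a_n=o(b_n)$ if, for every $\varepsilon>0$, $|a_n|\le\varepsilon b_n$ for large $n$; the value $b_n=0$ is allowed.

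\section{Minimum divergence estimators under L-moment constraints}\label{sec:est}

\subsection{The model and the sample L-moments}

Let $K:[0,1]\to\R^l$ be of class $C^2$ with $K(0)=K(1)=0$, and put $\kappa=\max|K|$. Given $\Theta\subset\R^d$ and $f:\Theta\to\R^l$, let $L_\theta$ be the set of all $F$ with finite mean such that
\[
\int K(F(x))\,dx=f(\theta).
\]
The integral converges because $|K(u)|\le Cu(1-u)$ and $\int F(1-F)<\infty$. By (\ref{lmom}), L-moment conditions correspond to $K=(K_2,\dots,K_{l+1})^T$.

Let $X_1,X_2,\dots$ be iid with distribution function $F_0$, and let $F_n$ be the empirical distribution function of $X_1,\dots,X_n$. For $n\ge0$ put
\[
k_n=K\circ F_n,\qquad m_n=\int k_n,\qquad \Omega_n=\int k_nk_n^T,\qquad e_n=m_n-m_0,
\]
and write $\Omega=\Omega_0$. The next lemma contains all the probability that we need.

\begin{lemma}\label{lem}
If $F_0$ has finite mean, then almost surely
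\begin{equation}\label{good}
e_n\to0,\qquad \Omega_n\to\Omega,\qquad \sup_n\int|k_n|<\infty .
\end{equation}
If $F_0$ has finite variance, then $\sqrt n\,e_n\to_d\mathcal N_l(0,\Sigma)$, where
\[
\Sigma=\iint\big[F_0(x\wedge y)-F_0(x)F_0(y)\big]K'(F_0(x))K'(F_0(y))^T\,dx\,dy .
\]
\end{lemma}

\subsection{The estimator and the multiplier}

Let $\varphi:\R\to[0,+\infty]$ be convex, finite near $1$, and zero at $1$ and nowhere else. Every divergence function admitted in \cite{BD} is of this kind. For $v\in\R^l$ define
\begin{equation}\label{D}
D_n(v)=\inf\Big\{\int\varphi(1+h)\ :\ \int h\,k_n=v\Big\},
\end{equation}
where $h$ ranges over the measurable functions with $hk_n$ integrable, and $\inf\emptyset=+\infty$. The function $D_n$ is nonnegative, and it is convex since the constraint is linear. The estimator is any
\[
\hat\theta_n\in\arg\min_{\theta\in\Theta}D_n\big(f(\theta)-m_n\big).
\]

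\begin{remark}
This is the estimator of \cite[Sections 4.2 and 6.1]{BD}, where $1+h$ is the derivative of a deformation of the sample. Indeed $k_n$ is constant between consecutive observations and zero outside their range. By Jensen's inequality, $h$ may be taken of the same form in (\ref{D}). The values of $1+h$ are then the ratios of the deformed spacings to the observed ones.
\end{remark}

Let $\psi(t)=\sup_x\{tx-\varphi(x)\}$. The multiplier $\hat\xi_n$ is any maximizer of
$\xi\mapsto\xi^Tf(\hat\theta_n)-\int\psi(\xi^Tk_n)$ over $\R^l$. It is convenient to remove the linear part of $\psi$ and to work with the convex function
\begin{equation}\label{rho}
\rho(t)=\psi(t)-t=\sup_s\{st-\varphi(1+s)\}\ge0 .
\end{equation}
Thus $\hat\xi_n$ maximizes $\xi^T(f(\hat\theta_n)-m_n)-\int\rho(\xi^Tk_n)$.

\subsection{Local form of the divergence}

For the limit law, but not for consistency, we use the normalization
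\begin{equation}\label{Q}
\varphi(1+s)=\tfrac12s^2+o(s^2)\qquad(s\to0).
\end{equation}
It holds whenever $\varphi''(1)=1$, in particular for all power divergences. The following statement is deterministic.

\begin{proposition}\label{prop}
Assume that (\ref{good}) holds and that $\Omega$ is nonsingular. Let $(v_n)$ be a sequence in $\R^l$.
\begin{itemize}
\item[(a)] There are $r,C>0$ such that, for large $n$, $D_n(v)\le C|v|$ whenever $|v|\le2r$.
\item[(b)] If $D_n(v_n)\to0$, then $v_n\to0$.
\end{itemize}
Assume further that (\ref{Q}) holds and that $v_n\to0$.
\begin{itemize}
\item[(c)] $D_n(v_n)=\frac12v_n^T\Omega^{-1}v_n+o(|v_n|^2)$.
\item[(d)] For large $n$ the function $U_n(\xi)=\xi^Tv_n-\int\rho(\xi^Tk_n)$ attains its maximum, and any maximizers satisfy $\xi_n=\Omega^{-1}v_n+o(|v_n|)$.
\end{itemize}
\end{proposition}

\section{Asymptotic properties of the estimators}\label{sec:asym}

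The almost sure statements below hold for every choice of $\hat\theta_n$ and $\hat\xi_n$. The convergence in law holds for every measurable choice, with an arbitrary value when an optimum is not attained.

\begin{theorem}\label{th1}
Let $F_0$ have finite mean. Suppose that
\begin{itemize}
\item $\Theta$ is compact and $f$ is continuous;
\item $F_0\in L_{\theta_0}$ for exactly one $\theta_0\in\Theta$;
\item $\Omega$ is nonsingular.
\end{itemize}
Then, almost surely, $\hat\theta_n$ exists for large $n$ and $\hat\theta_n\to\theta_0$.
\end{theorem}

When $f$ has a Jacobian $J_0$ of rank $d$ at $\theta_0$, put
\[
H=(J_0^T\Omega^{-1}J_0)^{-1}J_0^T\Omega^{-1},\qquad P=\Omega^{-1}(I-J_0H).
\]
These are the matrices $H$ and $P$ of \cite{BD}.

\begin{theorem}\label{th2}
In addition to the hypotheses of Theorem \ref{th1}, suppose that
\begin{itemize}
\item $\theta_0$ is an interior point of $\Theta$;
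\item $f$ is differentiable at $\theta_0$, and $J_0$ has rank $d$;
\item $\varphi$ satisfies (\ref{Q}).
\end{itemize}
Then, almost surely, $\hat\xi_n$ exists for large $n$ and
\begin{equation}\label{expansion}
\hat\theta_n-\theta_0=He_n+o(|e_n|),\qquad \hat\xi_n=-Pe_n+o(|e_n|).
\end{equation}
If $F_0$ has finite variance, then
\begin{equation}\label{clt}
\sqrt n\begin{pmatrix}\hat\theta_n-\theta_0\\ \hat\xi_n\end{pmatrix}
\to_d\mathcal N_{d+l}\left(0,
\begin{pmatrix}H\Sigma H^T&-H\Sigma P^T\\-P\Sigma H^T&P\Sigma P^T\end{pmatrix}\right).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 7.2 of \cite{BD} has the diagonal blocks of (\ref{clt}) and zeros elsewhere. That form is correct exactly when $H\Sigma P^T=0$. This happens if $l=d$, since then $P=0$. It also happens if $\Sigma$ is a multiple of $\Omega$, since $H\Omega P^T=0$. For the ordinary moment conditions of \cite{NS} the two matrices coincide. For L-moments they need not be proportional, and Section \ref{sec:exp} gives a counterexample to the zero blocks.
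\end{remark}

\begin{remark}
Condition (\ref{Q}) is implicit in \cite{BD}, whose Appendix A.6 uses a second derivative of $\psi$ with $\psi''(0)=1$. That assumption implies (\ref{Q}); see Remark \ref{converse}. A normalization cannot be avoided, since replacing $\varphi$ by $c\varphi$ leaves $\hat\theta_n$ unchanged and multiplies $\hat\xi_n$ by $c$. The same scaling covers every value $0<\varphi''(1)<\infty$.
\end{remark}

\begin{remark}
In \cite{BD}, consistency is obtained in probability and under a finite variance, and the limit law requires $f$ to be $C^1$ near $\theta_0$. Here a finite mean suffices for strong consistency and for (\ref{expansion}). This allows, for instance, the generalized Pareto law of shape $0.7$ simulated in \cite{BD}, whose variance is infinite.
\end{remark}

\section{Application: a neighborhood of the exponential family}\label{sec:exp}

In Example \ref{ex} take $\Theta=[1/2,2]$ and $F_0(x)=1-e^{-x}$ for $x\ge0$. Then $f(\theta)=-\theta\,(1/2,1/6)^T$ and $\theta_0=1$. The substitution $u=F_0(x)$ and the identity
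\[
\frac{u\wedge w-uw}{(1-u)(1-w)}=\int_0^{u\wedge w}\frac{dt}{(1-t)^2}
\]
give
\[
\Omega=\int_0^1\frac{K(t)K(t)^T}{1-t}\,dt=\frac1{60}\begin{pmatrix}5&1\\1&1\end{pmatrix},
\qquad
\Sigma=\int_0^1\frac{K(t)K(t)^T}{(1-t)^2}\,dt=\frac1{30}\begin{pmatrix}10&5\\5&4\end{pmatrix}.
\]
With $\varphi(x)=(x-1)^2/2$, all the hypotheses of \cite[Theorem 7.2]{BD} hold. However,
\[
H=-\frac32\,(1,\ 1),\qquad
P=\frac{15}2\begin{pmatrix}1&-3\\-3&9\end{pmatrix},\qquad
-H\Sigma P^T=\frac92\,(-1,\ 3)\neq0 .
\]
The first two coordinates of the limit in (\ref{clt}) have variances $9/5$ and $30$, so their correlation is $-\sqrt{3/8}\approx-0.61$.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem}}

By the strong law of large numbers, almost surely
\[
\int_{-\infty}^0F_n=\frac1n\sum_{i=1}^nX_i^-\to\int_{-\infty}^0F_0,
\qquad
\int_0^\infty(1-F_n)=\frac1n\sum_{i=1}^nX_i^+\to\int_0^\infty(1-F_0).
\]
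Also $F_n\to F_0$ pointwise, by the Glivenko--Cantelli theorem. Scheff\'e's lemma on each half-line gives $\int|F_n-F_0|\to0$. As $K$, $KK^T$ and $|K|$ are Lipschitz, (\ref{good}) follows.

Suppose now that the variance is finite, and put
\[
Z_i=\int K'(F_0(x))\big(\one_{X_i\le x}-F_0(x)\big)\,dx .
\]
Since $\int|\one_{X_i\le x}-F_0(x)|\,dx\le|X_i|+\E|X_1|$, these iid vectors are square integrable. By Fubini's theorem they have mean $0$ and covariance $\Sigma$. Taylor's formula for $K$ yields
\[
\E\Big|e_n-\frac1n\sum_{i=1}^nZ_i\Big|\le C\int\E(F_n-F_0)^2=\frac Cn\int F_0(1-F_0)=O(1/n),
\]
and the central limit theorem for the $Z_i$ concludes. \qed

\subsection{Proof of Proposition \ref{prop}}

For large $n$, $\Omega_n$ is invertible, and $\Omega_n^{-1}\to\Omega^{-1}$. For $v\in\R^l$ the test function $g=v^T\Omega_n^{-1}k_n$ satisfies
\begin{equation}\label{test}
\int g\,k_n=v,\qquad \int g^2=v^T\Omega_n^{-1}v,\qquad |g|\le C|v|\,|k_n|\le C\kappa|v| .
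\end{equation}
By convexity, $\varphi(1+s)/|s|$ is nondecreasing in $|s|$ on each side of $0$.

\medskip\noindent\textbf{Part (a).}
Near $0$ we have $\varphi(1+s)\le C'|s|$. Hence, for small $v$,
\[
D_n(v)\le\int\varphi(1+g)\le CC'|v|\int|k_n| .
\]

\noindent\textbf{Part (b).}
For each $\varepsilon>0$ we have $\varphi(1\pm\varepsilon)>0$, so there is $C_\varepsilon>0$ with $|s|\le\varepsilon+C_\varepsilon\varphi(1+s)$ for all $s$. Apply this to a competitor $h$ in (\ref{D}), multiply by $|k_n|$ and integrate. Taking the infimum over $h$ gives
\[
|v_n|\le\varepsilon\int|k_n|+\kappa C_\varepsilon D_n(v_n).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.

\medskip\noindent\textbf{Part (c).}
We first check the standard fact that (\ref{Q}) passes to the conjugate:
\begin{equation}\label{Qstar}
\rho(t)=\tfrac12t^2+o(t^2)\qquad(t\to0).
\end{equation}
For small $t\ne0$ we have $\varphi(1\pm3t)\ge3t^2$, hence $\varphi(1+s)\ge|st|$ for $|s|\ge3|t|$. The supremum in (\ref{rho}) may thus be restricted to $|s|\le3|t|$. There $st-\varphi(1+s)=\frac12t^2-\frac12(s-t)^2+o(t^2)$ uniformly, which proves (\ref{Qstar}).

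Let $g_n$ be the test function for $v_n$. Every competitor $h$ for $D_n(v_n)$ satisfies $\int hg_n=v_n^T\Omega_n^{-1}v_n=\int g_n^2$. It also satisfies $\varphi(1+h)\ge hg_n-\rho(g_n)$, by the definition of $\rho$. Since $g_n$ is itself a competitor,
\begin{equation}\label{sandwich}
\int\big(g_n^2-\rho(g_n)\big)\ \le\ D_n(v_n)\ \le\ \int\varphi(1+g_n).
\end{equation}
By (\ref{test}), $g_n\to0$ uniformly. Both bounds therefore equal
$(\frac12+o(1))\int g_n^2=(\frac12+o(1))\,v_n^T\Omega_n^{-1}v_n$, and (c) follows.

\medskip\noindent\textbf{Part (d).}
By (\ref{Qstar}) and convexity, $\rho(t)>0$ for $t\neq0$. So if $v_n=0$ and $\Omega_n$ is invertible, the only maximizer is $0$. For the other indices put $\eta_n=\Omega_n^{-1}v_n$ and fix $\varepsilon>0$. Since $|k_n|\le\kappa$, (\ref{Qstar}) gives, uniformly on the ball $|\xi-\eta_n|\le\varepsilon|v_n|$,
\[
U_n(\xi)-U_n(\eta_n)=-\tfrac12(\xi-\eta_n)^T\Omega_n(\xi-\eta_n)+o(|v_n|^2).
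\]
For large $n$ this difference is negative on the boundary of the ball. By concavity it is then negative outside the ball. Moreover $U_n$ is finite, hence continuous, on a fixed open neighborhood of $0$, which eventually contains the ball. So the maximum is attained, and only in the ball. As $\varepsilon$ is arbitrary and $\eta_n=\Omega^{-1}v_n+o(|v_n|)$, (d) follows. \qed

\begin{remark}\label{converse}
For $s$ near $0$, $\varphi$ has a supporting line at $1+s$, so $\varphi(1+s)=\sup_t\{st-\rho(t)\}$. The argument for (\ref{Qstar}), with the two functions exchanged, thus shows that (\ref{Qstar}) implies (\ref{Q}).
\end{remark}

\subsection{Proof of Theorem \ref{th1}}

Fix a sample sequence satisfying (\ref{good}), and write $Q_n(\theta)=D_n(f(\theta)-m_n)$. By (a), $Q_n(\theta_0)=D_n(-e_n)\to0$. Take any points $\theta_n$ in the sets
\[
S_n=\{\theta\in\Theta:Q_n(\theta)\le Q_n(\theta_0)\}.
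\]
By (b), $f(\theta_n)-m_n\to0$, so $f(\theta_n)\to f(\theta_0)$. Every limit point of $(\theta_n)$ is therefore $\theta_0$, and $\theta_n\to\theta_0$ by compactness. This applies in particular to minimizers of $Q_n$.

It remains to see that minimizers exist. Since the points $\theta_n$ were arbitrary, $S_n$ lies for large $n$ in the compact set $\{\theta\in\Theta:|f(\theta)-m_n|\le r\}$. On this set $Q_n$ is continuous, because $D_n$ is convex and finite on the ball of radius $2r$. A minimizer over this set is a minimizer over $\Theta$. \qed

\subsection{Proof of Theorem \ref{th2}}

Keep the same sample sequence, and put $\|v\|^2=v^T\Omega^{-1}v$. Since $J_0^T\Omega^{-1}(J_0H-I)=0$, the vector $(J_0H-I)e_n$ is orthogonal to the range of $J_0$ for this norm.

\medskip\noindent\textbf{First step: the estimator.}
For any $t_n\to0$ we have $\theta_0+t_n\in\Theta$ for large $n$, and $f(\theta_0+t_n)-m_n=J_0t_n-e_n+o(|t_n|)$. Hence (c) and Pythagoras' identity give
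\[
2Q_n(\theta_0+t_n)=\|J_0(t_n-He_n)\|^2+\|(J_0H-I)e_n\|^2+o(|t_n|^2+|e_n|^2).
\]
By Theorem \ref{th1} this applies to both sides of $Q_n(\hat\theta_n)\le Q_n(\theta_0+He_n)$. The middle term cancels. With $w_n=\hat\theta_n-\theta_0-He_n$, what remains is
\[
\|J_0w_n\|^2=o(|w_n|^2+|e_n|^2).
\]
As $J_0$ is injective, the left side is at least $c|w_n|^2$ for some $c>0$. Therefore $w_n=o(|e_n|)$.

\medskip\noindent\textbf{Second step: the multiplier.}
By the first step,
\[
f(\hat\theta_n)-m_n=(J_0H-I)e_n+o(|e_n|)=-\Omega Pe_n+o(|e_n|).
\]
Part (d) shows that $\hat\xi_n$ exists for large $n$ and equals $-Pe_n+o(|e_n|)$. This proves (\ref{expansion}).

\medskip\noindent\textbf{Conclusion.}
If the variance is finite, then $\sqrt n\,e_n\to_dW\sim\mathcal N_l(0,\Sigma)$ by Lemma \ref{lem}. The remainders in (\ref{expansion}) are then $o_P(n^{-1/2})$. By Slutsky's lemma, $\sqrt n(\hat\theta_n-\theta_0,\hat\xi_n)\to_d(HW,-PW)$, which is (\ref{clt}). \qed

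\end{document}
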